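\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\tr}{tr}

\title{Short proofs for the chromatic roots at $2$ and at $B_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By counting colourings directly, we give short proofs of two results of Harvey
and Royle. First we verify that the Beraha number $B_{10}$ is a chromatic root
by evaluating one of their examples at that point. Next we show that $2$ occurs
with arbitrarily high multiplicity as a chromatic root of $3$-connected graphs
without complete cutsets. The proof is a single congruence modulo $q-2$, and
needs no transfer matrix or recurrence. We also find a closed formula for the
chromatic polynomials of the original Harvey--Royle family, which yields their
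recurrence and the exact multiplicity of the root. No step needs a computer.
\end{abstract}

\noindent\emph{Keywords:} chromatic polynomial, chromatic root, Beraha number

\section{Introduction}\label{intro}

The \emph{chromatic polynomial} $P_G$ of a graph $G$ is the integer polynomial
whose value at each positive integer $q$ counts the proper $q$-colourings of
$G$. Its zeros are the \emph{chromatic roots} of $G$. The only real chromatic
roots up to $32/27$ are $0$ and $1$ (Jackson \cite{Jackson}), and beyond that
point they are dense (Thomassen \cite{Thomassen}). Of this we use only the
classical fact that no chromatic root lies in $(0,1)$.

The \emph{Beraha numbers} are
\[
B_n=2+2\cos(2\pi/n),\qquad n\geqslant 1 .
\]
Salas and Sokal \cite{SS} ruled out every non-integer Beraha number as a
chromatic root apart from $B_{10}=(5+\sqrt5)/2$. Royle \cite{Royle16} and
Harvey and Royle \cite{HR} then found graphs with $B_{10}$ as a chromatic root,
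which gave the following result.

\begin{prop}\label{prop:beraha}
The number $B_n$ is a chromatic root if and only if $n\in\{1,2,3,4,6,10\}$.
\end{prop}

This is now also a special case of the characterisation of all chromatic roots
in a recent preprint of Qin and Zhang \cite{QZ}, whose proof is much longer and
is not used here. Section~\ref{beraha} keeps the first example of \cite{HR} and
only shortens its verification.

Our main subject is the root $2$. The root $0$ is simple for connected graphs
and the root $1$ is simple for $2$-connected graphs, but Dong and Koh \cite{DK}
found infinitely many $3$-connected graphs for which $2$ is a multiple root.
They reached arbitrarily high multiplicity by gluing copies of one graph along
a triangle. They asked whether this can be done without a \emph{complete
cutset}, that is, without a clique whose deletion disconnects the graph. Harvey
and Royle \cite{HR} showed that it can.

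\begin{prop}\label{prop:two}
For every natural number $k$, some $3$-connected graph $G$ with no complete
cutset satisfies $(q-2)^k\mid P_G(q)$.
\end{prop}

Their graph $X(k)$ is a wheel with each rim vertex replaced by $K_{3,3}$.
Following Noy and Rib\'o \cite{NR}, they compute a $5\times5$ transfer matrix by
running through $2^{11}$ edge sets for each of five partitions. From it they
extract a recurrence of order three, and the divisibility follows by induction.

In Section~\ref{multiroot} we prove Proposition~\ref{prop:two} without any of
these steps. Modulo $q-2$, a copy of $K_{3,3}$ has as many colourings as a copy
of $K_{1,3}$, and as a result it forces its three neighbours to share a colour.
If two of those neighbours are adjacent, the copy therefore contributes a factor
$q-2$. So it is enough to replace every \emph{second} rim vertex of a wheel. A
separate short argument gives a closed formula for $P_{X(k)}$. It recovers
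Theorem~3.1 and Corollary~3.1 of \cite{HR} in full, and shows that the
multiplicity for $X(k)$ is exactly $k$.

Several ingredients are borrowed. The replacement by $K_{3,3}$ comes from
\cite{HR}. Collecting one factor from each of many independent pieces is the
mechanism of Dong and Koh's gluing; our point is that the pieces need not be
attached along a clique. Royle \cite{Royle07} had already exploited the
behaviour at $q=2$ of subgraphs $K_{3,s}$ with $s$ odd, to locate roots in
$(1,2)$. The closed formula is an application of the matrix method of
Biggs \cite{Biggs}.

An Appendix expands our expressions in powers of $q$, for comparison with the
polynomials printed in \cite{HR}.

\section{Graphs with $B_{10}$ as a chromatic root}\label{beraha}

The graph $G_1$ of \cite{HR} is built from $K_6$ by deleting an edge $ab$, adding
a vertex $c$, and joining $c$ to each of $a$ and $b$ by two new paths of length
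two. The two middle vertices between $c$ and $a$ have $\sigma=(q-1)^2$ colourings
if $c$ and $a$ have the same colour, and $\rho=(q-2)^2$ otherwise. The same holds
for $b$. Write $(q)_n=q(q-1)\cdots(q-n+1)$. Separating the colourings of
$K_6\setminus ab$ according to whether $a$ and $b$ agree, and summing over the
colour of $c$, we get
\[
P_{G_1}(q)=(q)_5\bigl(\sigma^2+(q-1)\rho^2\bigr)
          +(q)_6\bigl(2\sigma\rho+(q-2)\rho^2\bigr).
\]
Now put $q=B_{10}$ and $r=q-1$. Since $q^2-5q+5=0$, we have $\rho=r$ and
$\sigma=r^2=3q-4$. The two brackets become $r^4+r^3=qr^3$ and $r^2(3q-4)=r^4$, so
\[
P_{G_1}(q)=(q)_5\,r^3\bigl(q+(q-5)(q-1)\bigr)=(q)_5\,r^3\,(q^2-5q+5)=0 .
\]

The numbers $B_1,B_2,B_3,B_4,B_6$ are $4,0,1,2,3$, the chromatic roots of $K_5$.
For all remaining $n$ we recall the argument of Salas and Sokal \cite{SS} (see
also \cite{Mactabi}). Take $j=(n-1)/2$ if $n$ is odd, $j=n/2-1$ if
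$n\equiv0\pmod 4$, and $j=n/2-2$ if $n\equiv2\pmod4$. In these three cases $n$ is
at least $5$, $8$ and $14$ respectively, so $n/3<j<n/2$; also $\gcd(j,n)=1$. Hence
$2+2\cos(2\pi j/n)$ is an algebraic conjugate of $B_n$ lying in $(0,1)$, and
$B_n$ is not a chromatic root. This proves Proposition~\ref{prop:beraha}.

\section{Graphs with a multiple chromatic root at $q=2$}\label{multiroot}

To \emph{replace} a vertex $v$ of degree $3$ in a simple graph, delete $v$, add a
copy of $K_{3,3}$, and join the three vertices of one side of the copy to the
three former neighbours of $v$ by a matching. We call the vertices of that side
the \emph{terminals} of the copy.

For $k\geqslant2$, let $Y(k)$ be the wheel with $2k$ spokes in which every second
rim vertex has been replaced. For $k\geqslant1$, the graph $X(k)$ of \cite{HR}
consists of a hub $h$, copies of $K_{3,3}$ with terminals $a_i,b_i,c_i$
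($i\in\mathbb Z/k\mathbb Z$), and the edges $b_ia_{i+1}$ and $hc_i$. When
$k\geqslant3$ this is the wheel with $k$ spokes in which every rim vertex has
been replaced. Throughout, we write
\[
t=q-2 .
\]

We state two independent theorems and deduce their consequences before proving
them. Only the first is needed for Proposition~\ref{prop:two}.

\begin{thm}\label{thm:cong}
Let $v_1,\dots,v_k$ be pairwise nonadjacent vertices of degree $3$ in a simple
graph $G$, each lying in a triangle. If $H$ is obtained by replacing all of them,
then $(q-2)^k\mid P_H(q)$.
\end{thm}

\begin{thm}\label{thm:formula}
Put $u=t^2+(t-1)^3$, $w=(t+1)^3+3t^4+t(t-1)^4$, $m=3t^2-3t+7$ and
\[
N=\begin{pmatrix}(t+1)t&(t+1)u\\ u&w\end{pmatrix}
  \begin{pmatrix}0&t+1\\ 1&1\end{pmatrix}.
\]
Then for all $k\geqslant1$ the polynomial $P_k=P_{X(k)}(q)$ is given by
\begin{equation}\label{closed}
P_k=q\,t^k\bigl(\tr (N^k)+t(-m)^k\bigr).
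\end{equation}
In particular, with $\tau=\tr N$ and $\delta=-\det N$, we have
\begin{equation}\label{recur}
P_{k+3}=A\,(q-2)P_{k+2}+B\,(q-2)^2P_{k+1}+C\,(q-2)^3P_k,
\end{equation}
where $A=\tau-m$, $B=\delta+\tau m$ and $C=\delta m$.
\end{thm}

\begin{cor}\label{cor:main}
The multiplicity of $2$ as a chromatic root is at least $k$ for $Y(k)$, and
exactly $k$ for $X(k)$. For $k\geqslant3$ both graphs are $3$-connected and
triangle-free, and so have no complete cutset. Hence
Proposition~\ref{prop:two} holds.
\end{cor}

\begin{proof}[Proof (from the two theorems)]
Theorem~\ref{thm:cong} applies directly to $Y(k)$. For $X(k)$, note that at $t=0$
we have $N=\left(\begin{smallmatrix}-1&-1\\1&0\end{smallmatrix}\right)$, whose
eigenvalues are the primitive cube roots of unity. So the bracket in
\eqref{closed} is $2$ or $-1$ at $t=0$, and the multiplicity is exactly $k$.

Wheels are $3$-connected, so we check that replacing a vertex $v$ of a
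$3$-connected graph $G$ by a copy $K$ of $K_{3,3}$ preserves $3$-connectivity.
Delete a set $S$ of at most two vertices from the new graph. Then $K-S$ is
connected. If $S$ misses $K$, contracting $K$ gives the connected graph $G-S$.
Otherwise $S$ has at most one vertex outside $K$, so $G-v-S$ is connected, and it
is joined to $K-S$ by one of the three matching edges. In both cases what remains
is connected.

No triangle meets a copy of $K_{3,3}$, because the copy is bipartite and the edges
leaving it form a matching. Outside the copies there is only a star in $Y(k)$ and
a single vertex in $X(k)$. So a clique has at most two vertices, which is too few
for a cutset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
Let $q\geqslant3$ be an integer, and fix a proper colouring of
$G-\{v_1,\dots,v_k\}$. The $k$ copies of $K_{3,3}$ are then coloured
independently. Consider one of them. Its three outside neighbours have colours
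$\alpha,\beta,\gamma$ that are not all equal, since two of these neighbours are
adjacent.

If the terminals get colours $x,y,z$, then each of the other three vertices has
$n=q-|\{x,y,z\}|$ choices. As $n\in\{t-1,t,t+1\}$, we have $n^3\equiv n\pmod t$.
So the number of colourings of the copy is
\[
\sum_{x\ne\alpha,\;y\ne\beta,\;z\ne\gamma} n^3
\;\equiv\sum_{x\ne\alpha,\;y\ne\beta,\;z\ne\gamma} n
\;=\;\sum_{j}\bigl(t+[j=\alpha]\bigr)\bigl(t+[j=\beta]\bigr)\bigl(t+[j=\gamma]\bigr)
\;\equiv\;0\pmod t .
\]
Here $j$ runs over all colours, and $[\,\cdot\,]$ is $1$ or $0$ according as the
statement is true or false. The two sides of the equality both count the
quadruples $(j,x,y,z)$ with $x\notin\{j,\alpha\}$, $y\notin\{j,\beta\}$ and
$z\notin\{j,\gamma\}$. The last congruence holds because no $j$ equals all of
$\alpha,\beta,\gamma$.

Thus $t^k$ divides the integer $P_H(t+2)$ for every integer $t\geqslant1$. If the
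lowest nonzero term of the polynomial $P_H(t+2)$ had degree less than $k$, its
coefficient would be divisible by every such $t$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
It suffices to prove \eqref{closed} for integers $q\geqslant3$. Use the colours
$0,\dots,q-1$, and by symmetry give the hub colour $0$. Define $q\times q$ matrices
\[
W(x,y)=\sum_{z\ne0}\bigl(q-|\{x,y,z\}|\bigr)^3,\qquad E(x,y)=[x\ne y].
\]
Then $W(x,y)$ counts the colourings of the $i$-th copy in which $a_i,b_i$ have
colours $x,y$ and $c_i$ avoids $0$, while $E$ accounts for the edge $b_ia_{i+1}$.
Therefore $P_k=q\tr\bigl((WE)^k\bigr)$. For distinct nonzero colours $x,y$, the
definition gives
\begin{align*}
W(0,0)&=(t+1)t^3, & W(0,x)=W(x,0)&=t^3+t(t-1)^3=tu,\\
W(x,x)&=(t+1)^3+t^4, & W(x,y)&=2t^3+(t-1)^4 .
\end{align*}

The space $\mathbb R^q$ is the direct sum of two subspaces invariant under $W$ and
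$E$. The first consists of the vectors $f$ with $f(0)=0$ and $\sum_x f(x)=0$, and
has dimension $t$. On it $E$ acts as $-1$ and $W$ acts as $W(x,x)-W(x,y)=tm$. It
contributes $t(-tm)^k$ to the trace.

The second consists of the vectors that are constant on the nonzero colours. Since
$W(x,x)+tW(x,y)=w$, in the coordinates $(f(0),f(1))$ the two matrices act as
\[
W_0=\begin{pmatrix}(t+1)t^3&(t+1)tu\\ tu&w\end{pmatrix},\qquad
E_0=\begin{pmatrix}0&t+1\\1&t\end{pmatrix}.
\]
Let $D=\operatorname{diag}(t,1)$. Then $D^{-1}W_0D^{-1}$ is the first factor of
$N$, and $DE_0D$ is $t$ times the second. So $D^{-1}W_0E_0D=tN$, and this subspace
contributes $t^k\tr(N^k)$. This proves \eqref{closed}.

By the Cayley--Hamilton theorem, the bracket in \eqref{closed} satisfies the
linear recurrence in $k$ with characteristic polynomial
\[
(\lambda^2-\tau\lambda-\delta)(\lambda+m)=\lambda^3-A\lambda^2-B\lambda-C .
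\]
Multiplying that recurrence by $qt^{k+3}$ gives \eqref{recur}.
\end{proof}

\appendix
\section{Expansions}

The proofs above do not depend on this Appendix. Its purpose is to confirm that
Theorem~\ref{thm:formula} gives the coefficients and initial values stated in
\cite[Theorem~3.1]{HR}.

We have $u=t^3-2t^2+3t-1$ and $w=t^5-t^4+7t^3-t^2+4t+1$. The definition of $N$
gives
\begin{align*}
\tau&=2(t+1)u+w=t^5+t^4+5t^3+t^2+8t-1,\\
\delta&=(t+1)^2(tw-u^2)=(t+1)^2(3t^5-3t^4+13t^3-9t^2+7t-1).
\end{align*}
Substituting $t=q-2$,
\begin{align*}
m&=3q^2-15q+25,\\
\tau&=q^5-9q^4+37q^3-85q^2+112q-69,\\
\delta&=(q-1)^2(3q^5-33q^4+157q^3-399q^2+535q-299).
\end{align*}
The coefficients in \eqref{recur} are therefore
\begin{align*}
A&=q^5-9q^4+37q^3-88q^2+127q-94,\\
B&=6q^7-81q^6+497q^5-1781q^4+4026q^3-5780q^2+4968q-2024,\\
C&=(q-1)^2(3q^2-15q+25)(3q^5-33q^4+157q^3-399q^2+535q-299).
\end{align*}
Since $\tr(N^2)=\tau^2+2\delta$ and $\tr(N^3)=\tau^3+3\tau\delta$, formula
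\eqref{closed} gives the initial values
\begin{align*}
P_1&=qt(\tau-tm)=q(q-1)^2(q-2)(q^3-7q^2+19q-19),\\[4pt]
P_2&=qt^2(\tau^2+2\delta+tm^2)\\
   &=q(q-1)(q-2)^2\bigl(q^9-17q^8+138q^7-692q^6+2353q^5-5630q^4\\
   &\qquad+9525q^3-11086q^2+8152q-2913\bigr),\\[4pt]
P_3&=qt^3(\tau^3+3\tau\delta-tm^3)\\
   &=q(q-1)(q-2)^3\bigl(q^{14}-26q^{13}+328q^{12}-2645q^{11}+15181q^{10}\\
   &\qquad-65498q^9+219032q^8-577468q^7+1209533q^6-2011958q^5\\
   &\qquad+2633017q^4-2650178q^3+1957169q^2-957460q+235366\bigr).
\end{align*}
All six polynomials agree with those in \cite{HR}.

\end{document}
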